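\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Boundedness and grow-up of global solutions of a $p$-Laplacian evolution equation with a gradient source in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the global solutions of
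$$u_t-\Delta_pu=|\nabla u|^q,\qquad q>p\geq 2,$$
in an arbitrary smooth bounded domain of $\R^N$, with Dirichlet data $Mg$. Below a critical amplitude $M^*$, every global solution is bounded in $W^{1,\infty}$ and converges in $C^1$ to the steady state. Above $M^*$, no solution is global. At $M^*$ the steady state is singular, and the gradient of every solution starting below it blows up in infinite time. If the equation does not degenerate at this steady state, the gradient grows like $e^{\lambda_1t/(q-p)}$ up to constant factors, where $\lambda_1$ is a principal eigenvalue. An example shows that otherwise the growth can be subexponential.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with the large time behavior of solutions of the diffusive Hamilton-Jacobi problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
u_t-\Delta_pu=|\nabla u|^q,& t>0,\ x\in\Omega,\\
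u(t,x)=Mg(x),& t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x),& x\in\Omega,
\end{array}\right.
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $q>p\ge2$ and $M\ge0$. Throughout, $\Omega\subset\R^N$ ($N\ge1$) is a smooth bounded domain, $g\in C^\infty(\Ob)$ is not constant on $\partial\Omega$, and $u_0\in W^{1,\infty}(\Omega)$ equals $Mg$ on $\partial\Omega$. Constant boundary data reduce to the case $M=0$.

Solutions of \eqref{eq1} stay bounded, but their gradient may blow up on the boundary in finite time. We ask whether it can also blow up in infinite time, and how fast.

The question has mostly been studied for $\Omega=(0,1)$ and $g(x)=x$. Put
$$\beta=\frac1{q-p+1},\qquad \alpha=1-\beta,\qquad M_b=\frac{((p-1)\beta)^\beta}{\alpha},\qquad U(s)=M_bs^\alpha,$$
so that $(p-1)U''=-(U')^{q-p+2}$. Arrieta, Rodr\'iguez-Bernal and Souplet \cite{ARS} for $p=2$, and Attouchi \cite{A} for $p>2$, proved that global solutions converge in $C^1$ if $M<M_b$ and do not exist if $M>M_b$. For $p=2$ and $M=M_b$, Souplet and V\'azquez \cite{SV} showed that solutions below $U$ are global and found the exponential rate of their gradient. The proofs in \cite{ARS,A} use a Lyapunov functional of Zelenyak type, which is a one-dimensional tool. Two problems are left open in \cite[Remark 1.1]{A}: the critical case for $p>2$, and the classification for $N\ge2$.

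In higher dimension, for $p=2$, zero boundary data and an additional source $f(x)$, Souplet and Zhang \cite{SZ} proved that global solutions converge uniformly to a possibly singular steady state. They obtained the converse, that a steady state yields a global solution, in the radial case. The large time behavior of generalized viscosity solutions is studied in \cite{TT} for $p=2$ and in \cite{AB} for $p>2$. For $p=2$ and zero boundary data, these solutions eventually become classical \cite{PZ}.

Our first result solves both problems of \cite{A}, without symmetry or convexity assumptions. A \emph{steady state} is a weak solution $v\in C(\Ob)\cap C^1(\Omega)$ of $-\Delta_pv=|\nabla v|^q$ with $v=Mg$ on $\partial\Omega$.

\begin{theor}\label{main}
There is $M^*\in(0,\infty)$ such that \eqref{eq1} has a steady state if and only if $M\le M^*$. This steady state $W_M$ is unique, and the following holds.
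\begin{enumerate}[(i)]
\item If $0\le M<M^*$, then $W_M\in C^1(\Ob)$. Every global solution is bounded in $W^{1,\infty}(\Omega)$ and converges to $W_M$ in $C^1(\Ob)$.
\item If $M=M^*$, then $W:=W_{M^*}\notin W^{1,\infty}(\Omega)$. There exist initial data $u_0\le W$, and all of them give global solutions. Every global solution converges to $W$ in $C(\Ob)\cap C^1_{loc}(\Omega)$ and satisfies $\lim_{t\to\infty}\|\nabla u(t)\|_\infty=\infty$.
\item If $M>M^*$, then the gradient of every solution blows up in finite time.
\end{enumerate}
\end{theor}

To describe the growth in case (ii), let $a(\xi)=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi$ and consider the linearized operator
$$\cL\phi=\dv\big(a(\nabla W)\nabla\phi\big)+q|\nabla W|^{q-2}\nabla W\cdot\nabla\phi .$$
It is nondegenerate when
\begin{equation}\label{H}
p=2\qquad\text{or}\qquad\inf_\Omega|\nabla W|>0 .
\end{equation}
In that case we let $\lambda(\omega)$ be the principal Dirichlet eigenvalue of $-\cL$ in a smooth domain $\omega\Subset\Omega$ and, in the spirit of \cite{BNV}, we set $\lambda_1=\inf_\omega\lambda(\omega)$.

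\begin{theor}\label{rate}
Let $M=M^*$.
\begin{enumerate}[(i)]
\item Assume \eqref{H}. Then $\lambda_1>0$. If $u_0\le W$, there are $c,C>0$ such that, for all large $t$,
\begin{gather}
c\,e^{\lambda_1t/(q-p)}\le\|\nabla u(t)\|_\infty\le C e^{\lambda_1t/(q-p)},\label{rate1}\\
c\,e^{-\lambda_1t}\le\max_{\Ob}\,(W-u(t))\le Ce^{-\lambda_1t}.\label{rate2}
\end{gather}
The lower bound in \eqref{rate1} holds for every global solution.
\item Let $p>2$, let $\Omega$ be the unit disc of $\R^2$, and let $g=\mathrm{Re}\,(x_1+ix_2)^n$ with $n$ large. Then $\lim_{t\to\infty}t^{-1}\log\|\nabla u(t)\|_\infty=0$ for every $u_0\le W$.
\end{enumerate}
\end{theor}

Thus exponential growth can fail without \eqref{H}. For the problem studied in \cite{A}, condition \eqref{H} holds and the rate is explicit.

\begin{cor}\label{oned}
Let $\Omega=(0,1)$ and $g(x)=x$. Then $M^*=M_b$, $W=U$, and Theorem \ref{rate}(i) applies with
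$$\lambda_1=(p-1)\Big(\frac{p-1}{q-p+1}\Big)^{\frac{p-2}{q-p+1}}\Big(\frac{(2q-p)\,j_*}{2(q-p+1)}\Big)^2,$$
where $j_*$ is the first positive zero of the Bessel function $J_{1/(2q-p)}$.
\end{cor}

We use no Lyapunov functional. Since $u_t$ is bounded, each $u(t)$ almost solves the stationary equation at small scales, and its boundary singularities are described by a Liouville theorem in a half-space. This approach is due to Filippucci, Pucci and Souplet \cite{FPS}, who used it for finite time blow-up with $p=2$ and zero boundary data. Lemmas \ref{liou}, \ref{blow} and \ref{prof} are counterparts of their results, and Lemma \ref{reg} is related to the nondegeneracy lemmas of \cite{LS,FPS}. The idea of sharpening the normal profile through a bound on tangential derivatives comes from Attouchi and Souplet \cite{AS}, and the link between the rate and a linearized eigenvalue comes from \cite{SV}. The main new ingredients are the barriers of Sections 4 and 5, which need no information on the shape of the singular set of $W$.

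\begin{rem}
(a) Without \eqref{H}, the gradient of a solution below $W$ still grows at most exponentially; see Proposition \ref{key}.

(b) We do not prove that $e^{-\lambda_1t/(q-p)}\|\nabla u(t)\|_\infty$ has a limit. Nor do we give an upper bound for critical global solutions that never lie below $W$.
\end{rem}

Section 2 contains the basic estimates and the analysis of boundary points. In Section 3 we prove convergence to steady states and identify $M^*$. Theorem \ref{main} is proved in Section 4, and Theorem \ref{rate} and Corollary \ref{oned} in Section 5.

\section{Preliminary estimates and steady states}

We write $\cF[v]=\Delta_pv+|\nabla v|^q$ and $d(x)=\dist(x,\partial\Omega)$. Near $\partial\Omega$, we set $\nu=\nabla d$ and $v_\nu=\nu\cdot\nabla v$. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Space and time derivative estimates}

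We use the following known facts.

\medskip\noindent\textbf{(P1)} Problem \eqref{eq1} has a unique maximal weak solution $u\in C([0,T_{max})\times\Ob)$ with $\nabla u\in L^\infty$ and $u_t\in L^2$ on $(0,T)\times\Omega$ for each $T<T_{max}$. If $T_{max}<\infty$, then $\nabla u$ is unbounded. For each $t_0\in(0,T_{max})$, $u_t$ is bounded on $(t_0,T_{max})\times\Omega$. For $p>2$, see \cite{A0} and \cite[Theorem 2.1]{A}, both valid in any dimension. For $p=2$ this is classical, the last bound being the maximum principle for $u_t$.

\medskip\noindent\textbf{(P2)} Let $D$ be a bounded open set. Let $v,w\in C([t_1,t_2]\times\overline D)$ be a weak subsolution and a weak supersolution of $u_t=\cF[u]$, with bounded gradients and square integrable time derivatives on $[t_1,t_2]\times K$ for each compact $K\subset D$. If $v\le w$ on the parabolic boundary, then $v\le w$. Indeed, with $z=(v-w-\eps)_+$ and $S=|\nabla v|+|\nabla w|$,
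$$\frac12\frac d{dt}\int z^2+c\int S^{p-2}|\nabla z|^2\le q\int S^{q-1}|\nabla z|\,z,$$
and the inequalities of Young and Gronwall give $z=0$.

\medskip\noindent\textbf{(P3)} If $v\in W^{1,p}$ satisfies $|v|\le\Lambda$ and $|\Delta_pv|\le\Lambda(1+|\nabla v|^p)$, then $v$ obeys interior $C^{1,\theta}$ estimates depending only on $N,p,\Lambda$ and the sets involved \cite{DB,To}. They extend up to any smooth boundary portion with smooth Dirichlet data, and then depend also on these \cite{Li}.

\medskip
By (P1), (P3) and interpolation, $\nabla u$ is locally H\"older continuous in $(0,T_{max})\times\Ob$. By Schauder theory, solutions and steady states are smooth wherever their gradient does not vanish.

The next estimate is of Bernstein type, as in \cite{SZ,A0}. A short proof is given in the appendix.

\begin{lem}\label{bern}
There is $C_1=C_1(N,p,q)$ such that any $C^1$ weak solution of $\cF[v]=0$ in a ball $B_R(x)$ satisfies $|\nabla v(x)|\le C_1R^{-\beta}$. If $u$ solves \eqref{eq1} and $0<t_0<T_{max}$, then $|\nabla u|\le C_1d^{-\beta}+C(u,t_0)$ in $[t_0,T_{max})\times\Omega$.
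\end{lem}

For $A\ge1$, let $\cE_A$ be the set of $v\in C(\Ob)\cap C^1(\Omega)$ such that
$$|\cF[v]|\le A\ \text{ weakly},\qquad|\nabla v|\le Ad^{-\beta},\qquad v=Mg\ \text{ on $\partial\Omega$ for some }M\in[0,A].$$
Any steady state, and any trajectory $\{u(t):t_0\le t<T_{max}\}$, lies in some $\cE_A$. Integrating the gradient bound shows that $\cE_A$ is bounded in $C^\alpha(\Ob)$. By (P3), $\cE_A$ is compact in $C(\Ob)$, and uniform convergence in $\cE_A$ implies convergence in $C^1_{loc}(\Omega)$. Comparing $v\in\cE_A$ with the solution of $\Delta_pw=A$, $w=Mg$ on $\partial\Omega$, and applying (P3) to $w$, we also get
\begin{equation}\label{low}
v\ge Mg-C(A)\,d\qquad\text{in }\Omega.
\end{equation}

\subsection{Steady states in a half-space}

For $k\ge0$, set $U_k(x)=U(x_N+k)-U(k)$ on $\R^N_+=\{x_N>0\}$. For $p=2$ the next lemma is \cite[Theorem 1.1]{FPS}. We add a penalization to the translation argument of \cite{FPS}, which keeps it away from critical points.

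\begin{lem}\label{liou}
Let $V\in C(\overline{\R^N_+})\cap C^1(\R^N_+)$ solve $\cF[V]=0$, with $V=0$ on $\{x_N=0\}$. Then $V=0$ or $V=U_k$ for some $k\ge0$.
\end{lem}

\begin{proof}
By Lemma \ref{bern}, $|\nabla V|\le C_1x_N^{-\beta}$. Hence, for horizontal vectors $\tau$,
\begin{equation}\label{three}
|V(x+\tau)-V(x)|\le C\min\{|\tau|^\alpha,\ x_N^\alpha,\ |\tau|x_N^{-\beta}\}.
\end{equation}
Suppose that $V$ is not a function of $x_N$ alone. Then, for some $\eps>0$,
$$m:=\sup_{x,\tau}\,\{V(x+\tau)-V(x)-\eps|\tau|\}\in(0,\infty).$$
By \eqref{three}, $|\tau|$ and $x_N$ stay in a compact subset of $(0,\infty)$ along a maximizing sequence. Replacing $V$ by a limit of horizontal translates, we may assume that $m$ is attained at some $(x_*,\tau_*)$, with $\tau_*\neq0$.

Let $E$ be the set of $x\in\R^N_+$ such that $(x,\tau_*)$ is a maximum point. It is nonempty and relatively closed. For $x\in E$ we have $\nabla V(x)=\nabla V(x+\tau_*)$, and the horizontal part of this vector is $\eps\tau_*/|\tau_*|\ne0$. So $V(\cdot+\tau_*)-V$ solves a linear uniformly elliptic equation near $x$, and $E$ is open by the strong maximum principle. Thus $E=\R^N_+$, which contradicts \eqref{three} as $x_N\to0$.

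Now $z=|V'|^{p-2}V'$ solves $z'=-|z|^{q/(p-1)}$ on $(0,\infty)$. Negative solutions blow up at a finite point. Therefore $V'=0$ or $V'=U'(\cdot+k)$ with $k\ge0$.
\end{proof}

\subsection{Regular and singular boundary points}

Fix $A$. For $y\in\partial\Omega$ and small $r$, the ball $B_r(z)$ with $z=y-r\nu(y)$ lies outside $\Omega$. On $D_{y,r}=\Omega\cap B_{2r}(z)$ we define
\begin{equation}\label{psi}
\psi(x)=Mg(x)+\eta_0r^\alpha\zeta\Big(\frac{x-z}r\Big),\qquad\zeta(\xi)=1-|\xi|^{-N}.
\end{equation}
On $\{1\le|\xi|\le2\}$ we have $\Delta_p\zeta<0$ and $\zeta\ge(|\xi|-1)/2$. We fix $\eta_0>0$ so small that $\cF[\eta_0\zeta]<0$ there. As $r\to0$, $r^{q\beta}\cF[\psi](z+r\xi)\to\cF[\eta_0\zeta](\xi)$ uniformly. Hence there is $r_0=r_0(A)\le 1$ such that, for $r\le r_0$, $M\le A$ and $\eps_0=\eta_0/4$,
\begin{equation}\label{psi2}
\cF[\psi]<-A\ \text{ in }D_{y,r},\qquad\psi\ge Mg(y)+\eps_0r^\alpha\ \text{ on }\Omega\cap\partial B_{2r}(z).
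\end{equation}

Given $v\in\cE_A$, we call $r\in(0,r_0]$ \emph{admissible} at $y\in\partial\Omega$ if
$$\max\{v(x)-v(y):x\in\Ob,\ |x-y|\le3r\}<\eps_0r^\alpha .$$
Let $r_v(y)$ be the supremum of the admissible radii, or $0$ if there is none. The map $(v,y)\mapsto r_v(y)$ is lower semicontinuous on $\cE_A\times\partial\Omega$. In particular, the \emph{singular set} $\Sigma_v=\{y\in\partial\Omega:r_v(y)=0\}$ is closed.

\begin{lem}\label{reg}
There is $C=C(A)$ such that, for $v\in\cE_A$, $y\in\partial\Omega\setminus\Sigma_v$ and $x\in\Omega$,
\begin{align}
|v(x)-v(y)|&\le Cr_v(y)^{-\beta}|x-y|,\label{reg1}\\
|\nabla v(x)|&\le Cr_v(y)^{-\beta}\qquad\text{if }|x-y|=d(x).\label{reg2}
\end{align}
In particular, $v\in W^{1,\infty}(\Omega)$ if and only if $\Sigma_v=\emptyset$.
\end{lem}

\begin{proof}
Let $r$ be admissible at $y$. By \eqref{psi2}, $v\le\psi$ on $\partial D_{y,r}$. Suppose that $v-\psi$ has a positive maximum at $x_1\in D_{y,r}$. Then $\nabla v(x_1)=\nabla\psi(x_1)$, so $\tilde\psi=\psi+|x-x_1|^4$ satisfies
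$$-\Delta_p\tilde\psi>A+|\nabla v|^q\ge-\Delta_pv\qquad\text{near }x_1 .$$
Since $v-\tilde\psi$ has a strict maximum at $x_1$, this contradicts the weak comparison principle for $\Delta_p$. Thus $v\le\psi$. Together with \eqref{low}, this gives $|v(x)-v(y)|\le L|x-y|$ for $|x-y|<r$, where $L=Cr^{-\beta}\ge1$. For $|x-y|\ge r$ the same bound follows from the $C^\alpha$ estimate. This proves \eqref{reg1}.

If $|x-y|=d(x)=\delta$, put $w(\xi)=(v(x+\delta\xi/2)-v(y))/(L\delta)$ for $|\xi|<1$. Then $|w|\le2$. As $|\nabla v|^{q-p+1}\le C/\delta$ in $B_{\delta/2}(x)$, we have $|\Delta_pw|\le C(1+|\nabla w|^{p-1})$. By (P3), $|\nabla w(0)|\le C$, which yields \eqref{reg2}.

If $\Sigma_v=\emptyset$, then $\min r_v>0$ and $v$ is Lipschitz by \eqref{reg2}. Conversely, if $v$ is Lipschitz, all small radii are admissible because $\alpha<1$.
\end{proof}

\begin{lem}\label{blow}
Let $v_n\in\cE_A$, $y_n\in\partial\Omega$ and $\rho_n\to0^+$. Choose orthogonal matrices $R_n$ with $R_ne_N=\nu(y_n)$, and set
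$$\hat v_n(\xi)=\rho_n^{-\alpha}\big(v_n(y_n+\rho_nR_n\xi)-v_n(y_n)\big).$$
A subsequence converges, uniformly on bounded sets and in $C^1_{loc}(\R^N_+)$, to $V=0$ or to $V=U_k$ for some $k\ge0$. If $r_{v_n}(y_n)\le\rho_n$, then $V\ne0$. If $r_{v_n}(y_n)/\rho_n\to0$, then $V=U_0$.
\end{lem}

\begin{proof}
We extend the $\hat v_n$ to $\R^N$ with bounded $C^\alpha$ seminorms. In the rescaled domains, $|\cF[\hat v_n]|\le A\rho_n^{q\beta}$ and the gradient bound is preserved. The boundary values are $O(\rho_n^\beta|\xi|)$. The first claim thus follows from (P3) and Lemma \ref{liou}. If $\kappa>\limsup r_{v_n}(y_n)/\rho_n$, then $\kappa\rho_n$ is not admissible for large $n$, so $\max_{|\xi|\le3\kappa}V\ge\eps_0\kappa^\alpha$. This excludes $V=0$. If it holds for all $\kappa>0$, it also excludes the Lipschitz functions $U_k$, $k>0$.
\end{proof}

Lemmas \ref{reg} and \ref{blow} give, for $v\in\cE_A$ and $y\in\partial\Omega$,
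\begin{equation}\label{dich}
\lim_{\rho\to0^+}\frac{v(y+\rho\nu(y))-v(y)}{U(\rho)}=
\begin{cases}1&\text{if }y\in\Sigma_v,\\0&\text{if }y\notin\Sigma_v.\end{cases}
\end{equation}
In particular, $\Sigma_v$ does not depend on $A$.

\section{Convergence to steady states}

\subsection{Limits of trajectories}

The next proof adapts a known device for elliptic comparison principles, which is to test near the supremum of the difference (see e.g.\ \cite{LPR}).

\begin{lem}\label{entire}
Let $v,w$ be weak solutions of $u_t=\cF[u]$ in $\R\times\Omega$, equal to $Mg$ on $\partial\Omega$, with bounded time derivatives and with $v(t),w(t)\in\cE_A$ for all $t$. Then $v=w$. In particular, there is at most one steady state for each $M$.
\end{lem}

\begin{proof}
For $\theta\in(0,1)$, the function $\tilde w(t,x)=\theta w(\theta^{p-2}t,x)$ solves
$$\tilde w_t-\Delta_p\tilde w=\theta^{p-1-q}|\nabla\tilde w|^q.$$
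Let $m=\sup(v-\tilde w)$, and suppose that $m>(1-\theta)M\max_{\partial\Omega}g$. By the $C^\alpha$ bound, for all small $\eps$ the function $z=(v-\tilde w-m+\eps)_+$ is supported in $\R\times K$, where $K\subset\Omega$ is a fixed compact set. So $0\le z\le\eps$, and $|\nabla z|$ is bounded independently of $\eps$. Since $\theta^{p-1-q}>1$, we have $|\xi|^q-\theta^{p-1-q}|\xi'|^q\le C_\theta|\xi-\xi'|^q$ for all $\xi,\xi'\in\R^N$. Testing with $z$ gives
$$\frac12\frac d{dt}\int z^2+2^{2-p}\int|\nabla z|^p\le C_\theta\int|\nabla z|^qz\le C\eps\int|\nabla z|^p .$$
For $\eps$ small, Poincar\'e's inequality shows that $Y=\int z^2$ satisfies $Y'\le-cY^{p/2}$ on $\R$. As $Y$ is bounded, it vanishes identically, contrary to the definition of $m$. Hence $m\le(1-\theta)M\max_{\partial\Omega}g$. Letting $\theta\to1$ gives $v\le w$, and we conclude by symmetry.
\end{proof}

\begin{prop}\label{conv}
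Let $u$ be a maximal solution of \eqref{eq1}. As $t\to T_{max}$, $u(t)$ converges in $C(\Ob)\cap C^1_{loc}(\Omega)$ to a function $v$ in some $\cE_A$.
\begin{enumerate}[(i)]
\item If $T_{max}=\infty$, then $v$ is a steady state.
\item If $\Sigma_v=\emptyset$, then $T_{max}=\infty$, $u$ is bounded in $W^{1,\infty}(\Omega)$, and $u(t)\to v$ in $C^1(\Ob)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $T_{max}<\infty$, the limit exists because $u_t$ is bounded. Let $T_{max}=\infty$ and $t_n\to\infty$. By (P1) and the compactness of $\cE_A$, a subsequence of $u(t_n+\cdot)$ converges to a solution $w$ as in Lemma \ref{entire}. That lemma shows that $w$ equals all its time translates. So $w$ is the unique steady state, which proves the convergence and (i).

If $\Sigma_v=\emptyset$, lower semicontinuity gives $r_{u(t)}\ge c$ on $\partial\Omega$ for $t$ close to $T_{max}$. By \eqref{reg2}, $\nabla u$ is bounded, hence $T_{max}=\infty$. By (P3), $\{u(t):t\ge1\}$ is bounded in $C^{1,\theta}(\Ob)$, and (ii) follows.
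\end{proof}

\subsection{The critical value}

Consider the set of $M\ge0$ for which a steady state exists. It contains $0$. It is bounded, since Lemma \ref{bern} gives $M\osc_{\partial\Omega}g\le C$, and it is closed by the compactness of $\cE_A$. Let $M^*$ be its maximum and $W$ the corresponding steady state.

\begin{prop}\label{crit}
For $0\le M<M^*$ there is a steady state in $C^1(\Ob)$. Moreover, $W\notin W^{1,\infty}(\Omega)$ and $M^*>0$.
\end{prop}

\begin{proof}
Let $M=\theta M^*$ with $0\le\theta<1$. Then $\cF[\theta W]\le0$. By \eqref{low}, we may choose $u_0=Mg-Cd\le\theta W$, and (P2) gives $u\le\theta W$. The limit $v$ of Proposition \ref{conv} satisfies $v\le\theta W$, with equality on $\partial\Omega$. Applying \eqref{dich} to $v$ and to $W$, we get $\Sigma_v=\emptyset$. Hence $v$ is a steady state in $C^1(\Ob)$.

Suppose now that $W$ is Lipschitz, so that $W-M^*g\le Cd$. For $\delta\in(0,1)$, take $M=M^*+\delta$ and $u_0=W+\delta g$. By (P2), $u\le W+\delta\|g\|_\infty$. Thus
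$$u_0\le Mg+Cd,\qquad u\le Mg+Cd+2\delta\|g\|_\infty .$$
In $D_{y,r}$ we have $d\le|x-z|-r$, and the barrier \eqref{psi} satisfies $\psi\ge Mg+\frac{\eta_0}2r^{-\beta}(|x-z|-r)$. We can therefore fix first $r$ and then $\delta$ so small that $u\le\psi$ on the parabolic boundary of $(0,T_{max})\times D_{y,r}$, for every $y\in\partial\Omega$. By \eqref{psi2} and (P2), $u\le\psi$ in this cylinder. By \eqref{dich}, the limit $v$ of $u$ has $\Sigma_v=\emptyset$. So $v$ is a steady state with $M>M^*$, a contradiction. Finally, $M^*>0$ because the steady state for $M=0$ is $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main remaining point is global existence below $W$. We write $\Sigma=\Sigma_W$, which is nonempty, and
$$\cN_\delta=\{x\in\Omega:\dist(x,\Sigma)<\delta\},\qquad G=(1+|\nabla W|^2)^{1/2}.$$
By Lemma \ref{reg} and (P3), $W\in C^1(\Ob\setminus\Sigma)$.

\subsection{Profile of the singular steady state}

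\begin{lem}\label{prof}
As $\dist(x,\Sigma)\to0$, we have $W_\nu(x)\to+\infty$. If $s=s(x)>0$ is defined near $\Sigma$ by $U'(s)=W_\nu$, then for each $j\ge1$,
\begin{equation}\label{prof1}
D^jW=U^{(j)}(s)\big(\nu^{\otimes j}+o(1)\big)\qquad\text{as }\dist(x,\Sigma)\to0 .
\end{equation}
\end{lem}

\begin{proof}
Let $x_n\to y\in\Sigma$ with $x_n\in\Omega$, and let $y_n$ be the projection of $x_n$ on $\partial\Omega$. It is enough to argue along a subsequence. We have $r_W(y_n)\to0$, since otherwise \eqref{reg1} would give $|W(x)-W(y)|\le C|x-y|$ in the limit. Apply Lemma \ref{blow} with $\rho_n=\max\{d(x_n),r_W(y_n)\}$. We may assume that $\hat W_n\to U_k$ and $d(x_n)/\rho_n\to\ell\in[0,1]$.

If $\ell>0$, then $\nabla U_k(\ell e_N)\ne0$, and interior Schauder estimates give convergence of all derivatives near $\ell e_N$.

If $\ell=0$, then $\rho_n=r_W(y_n)$ for large $n$, and \eqref{reg1} forces $k>0$. As $U_k$ is then Lipschitz, there is $\kappa>0$ such that $\kappa\rho_n$ is admissible at all points of $\partial\Omega\cap B_{2\rho_n}(y_n)$ for large $n$. By \eqref{reg2}, $\nabla\hat W_n$ is uniformly bounded for $|\xi|<1$. Now (P3) gives $C^1$ convergence up to the boundary near $0$, and boundary Schauder estimates give convergence of all derivatives.

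In both cases $\ell+k>0$, and $\rho_n^{j-\alpha}D^jW(x_n)-U^{(j)}(\ell+k)\,\nu(x_n)^{\otimes j}\to0$. For $j=1$ this gives $W_\nu(x_n)\to\infty$ and $s(x_n)/\rho_n\to\ell+k$. Then \eqref{prof1} follows by homogeneity.
\end{proof}

Near $\Sigma$, $G$ is therefore comparable to $s^{-\beta}$, and $|D^js|\le C_js^{1-j}$. Write $\cL\phi=\tr(aD^2\phi)+b\cdot\nabla\phi$, with $a=a(\nabla W)$. By \eqref{prof1},
\begin{equation}\label{coef}
a=U'(s)^{p-2}\big(I+(p-2)\nu\otimes\nu+o(1)\big),\qquad b=(p-1)U'(s)^{p-2}\,\frac{(1+\beta)\nu+o(1)}s .
\end{equation}
In particular, near $\Sigma$,
\begin{equation}\label{struc}
cG^{p-2}I\le a\le CG^{p-2}I,\quad|b|\le CG^{q-1},\quad|D^jW|\le CG^{1+(j-1)/\beta}\ \ (j=2,3).
\end{equation}
These bounds have two consequences wherever they hold. First, $G^{-1/\beta}$ has bounded gradient, and on a ball of radius $cG^{-1/\beta}$ the operator $G^{2-p}\cL$ rescales to a uniformly elliptic operator with bounded Lipschitz coefficients. Second, by Taylor's formula,
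\begin{equation}\label{taylor}
\big|\cF[W-\phi]+\cL\phi\big|\le CG^{p-3}|\nabla\phi|\big(|D^2\phi|+G^{1/\beta}|\nabla\phi|\big)\qquad\text{if }|\nabla\phi|\le cG .
\end{equation}
We shall also use the identities
\begin{equation}\label{ident}
\cL(\partial_iW)=0,\qquad\cL W=(q-p+1)|\nabla W|^q .
\end{equation}

The sharp rate requires a quantitative form of \eqref{prof1}.

\begin{lem}\label{quant}
Set $k=s-d$. At points close to $\Sigma$ where $d\ge s/2$, we have
$$|\nabla k|+s|D^2k|\le Cs^{\beta/2}.$$
\end{lem}

\begin{proof}
Fix a small $\delta$. For any smooth vector field $X$, \eqref{struc} and \eqref{ident} give $\cL(X\cdot\nabla W)=O(G^q)$ in $\cN_\delta$. Take $X=e-(e\cdot\nu)\nu$ with $|e|=1$, and consider
$$J=X\cdot\nabla W-\eta W_\nu+C'W,\qquad0<\eta<1.$$
For $C'$ large and independent of $\eta$, we have $\cL J>0$ in $\cN_\delta$. By Lemma \ref{prof}, $J\to-\infty$ at $\Sigma$. On the rest of $\partial\cN_\delta$, $J$ is bounded above independently of $\eta$, because $X\cdot\nabla W=M^*X\cdot\nabla g$ on $\partial\Omega\setminus\Sigma$. Applying the maximum principle and letting $\eta\to0$, we obtain
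\begin{equation}\label{tang}
|\nabla W-W_\nu\nu|\le C\qquad\text{in }\cN_\delta .
\end{equation}

Let $x$ be close to $\Sigma$, with $d(x)\ge s(x)/4$. In $B_{cs(x)}(x)$, the function $X\cdot\nabla W$ is bounded and $s^2G^{2-p}\cL(X\cdot\nabla W)=O(s^\alpha)$. The interior gradient estimate gives $\nabla(X\cdot\nabla W)=O(1/s)$ at $x$. Hence $D^2W=(\nu\cdot D^2W\nu)\,\nu\otimes\nu+O(1/s)$. Inserting this and \eqref{tang} into $\cF[W]=0$, we find
$$(p-1)\,\nu\cdot D^2W\nu=-W_\nu^{q-p+2}+O(1/s)=(p-1)U''(s)+O(1/s).$$
It follows that $\nabla s=\nabla W_\nu/U''(s)=\nu+O(s^\beta)$, that is, $\nabla k=O(s^\beta)$. Where $d\ge s/2$, we interpolate between this bound and $D^3k=O(s^{-2})$ on a ball of radius $cs$. This gives $D^2k=O(s^{\beta/2-1})$.
\end{proof}

\subsection{A barrier and an upper bound on $\nabla u$}

Let $\mu=\beta/4$, $\gamma=\beta^2/16$ and $\kappa=4^{-\mu}/2$. For $\rho>0$, we define near $\Sigma$
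$$Z=\frac{k^2+\rho^2}{s^2}+s^{\beta/2},\qquad\Psi_\rho=\kappa+s^\gamma-Z^\mu .$$

\begin{lem}\label{barrier}
Let $\tau>0$. There is $\eta\in(0,1)$ such that, for all small $\delta$ and all $\rho>0$, the following holds in $D_\rho=\{x\in\cN_\delta:\Psi_\rho(x)>0\}$:
$$\Psi_\rho\le1,\qquad d\ge s/2\ge\rho,\qquad\cF[W-\eta\rho^\alpha\Psi_\rho]\le-\eta\rho^\alpha/\tau .$$
\end{lem}

\begin{proof}
All estimates below are uniform in $\rho$. Take $\delta$ so small that $s^\gamma<\kappa$ in $\cN_\delta$. In $D_\rho$ we then have $\Psi_\rho\le1$ and $Z<1/4$. Hence $|k|,\rho<s/2$, and $d>s/2$.

Put $Q=s^{\beta/2}$. By Lemma \ref{quant}, $\nabla k$, $sD^2k$, $\nabla s-\nu$ and $sD^2s$ are all $O(Q)$ in $D_\rho$. Thus
$$s\nabla Z=-2Z\nu+O(Q),\qquad s^2D^2Z=6Z\,\nu\otimes\nu+O(Q).$$
Since $Z\ge Q$, we have $Z^{\mu-1}Q\le Q^\mu=s^{2\gamma}$, and so
$$s\nabla Z^\mu=-2\mu Z^\mu\nu+O(s^{2\gamma}),\qquad s^2D^2Z^\mu=2\mu(2\mu+1)Z^\mu\,\nu\otimes\nu+O(s^{2\gamma}).$$
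Using \eqref{coef}, we obtain
$$\frac{s^2\cL\Psi_\rho}{(p-1)U'(s)^{p-2}}=\big(\gamma(\gamma+\beta)+o(1)\big)s^\gamma+\big(2\mu(\beta-2\mu)+o(1)\big)Z^\mu\qquad\text{as }\delta\to0 .$$
With $E=s^\gamma+Z^\mu\le2$ and $\delta$ small, this gives
$$\cL\Psi_\rho\ge cG^{p-2}s^{-2}E,\qquad s|\nabla\Psi_\rho|+s^2|D^2\Psi_\rho|\le CE .$$
For $\phi=\eta\rho^\alpha\Psi_\rho$ we have $|\nabla\phi|/G\le C\eta(\rho/s)^\alpha\le C\eta$. By \eqref{taylor},
$$\cF[W-\phi]\le-\eta\rho^\alpha(c-C\eta)\,G^{p-2}s^{-2}E .$$
We fix $\eta$ small. The claim follows, since $G^{p-2}s^{-2}E\ge s^{\gamma-2}\to\infty$ as $\delta\to0$.
\end{proof}

Now let $M=M^*$ and $u_0\le W$, so that $h=W-u\ge0$. Set $\tau=\min\{1,T_{max}/3\}$. Let $\mathcal O=\Omega$ if $p=2$, and $\mathcal O=\{x\in\Omega:\nabla W\ne0\}$ if $p>2$.

\begin{prop}\label{key}
There is a compact set $K\subset\mathcal O$ such that the quantity
$$m(T)=\min\Big\{1,\ \inf_{[T-\tau,T]\times K}h\Big\}$$
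satisfies, for $2\tau\le T<T_{max}$,
\begin{equation}\label{key1}
m(T)\ge ce^{-CT}\qquad\text{and}\qquad\|\nabla u(T)\|_\infty\le C\,m(T)^{-1/(q-p)} .
\end{equation}
\end{prop}

\begin{proof}
Take $\delta$ as in Lemma \ref{barrier}, and so small that $\Omega\cap B_{2\delta}(y)$ is connected and $W_\nu>0$ there, for each $y\in\Sigma$. Let
$$K=\{x\in\Omega:\dist(x,\Sigma)=\delta,\ d(x)\ge s(x)/2\}.$$
This set is compact, because $s$ is bounded below on it.

\emph{Step 1: lower bound on $m$.} We have $h_t=\dv(\bar a\nabla h)+\bar b\cdot\nabla h$, where $\bar a=\int_0^1a(\nabla W-\theta\nabla h)\,d\theta$ and $\bar b$ is the analogous average of $q|\xi|^{q-2}\xi$. On compact subsets of $\mathcal O$, these coefficients are bounded and $\bar a\ge cI$, uniformly for $0<t<T_{max}$. The set $K$ meets finitely many components of $\mathcal O$. Each of them contains a set $\Omega\cap B_{2\delta}(y)$ with $y\in\Sigma$, where $\nabla W$ is unbounded. As $u(\tau/2)$ is Lipschitz, $h(\tau/2)$ does not vanish identically in any of them. Iterating the parabolic Harnack inequality \cite{ArS}, we find that $h>0$ in these components for $t\ge\tau$, and that $h\ge ce^{-Ct}$ on $[\tau,T_{max})\times K$.

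\emph{Step 2: comparison.} Let $\eta\rho^\alpha\le m(T)$. By Lemma \ref{barrier},
$$\bar u=W-\eta\rho^\alpha\big(\Psi_\rho-(T-t)/\tau\big)$$
is a supersolution in $(T-\tau,T)\times D_\rho$, and $\overline{D_\rho}\subset\Omega$. We have $\bar u\ge W\ge u$ at $t=T-\tau$ and wherever $\Psi_\rho=0$. The rest of $\partial D_\rho$ lies in $K$, where $\bar u\ge W-m(T)\ge u$. By (P2),
\begin{equation}\label{key2}
h(T,\cdot)\ge\eta\rho^\alpha\Psi_\rho\qquad\text{in }\cN_\delta .
\end{equation}

\emph{Step 3: gradient bound.} Fix $A$ such that $\cE_A$ contains $W$ and all $u(t)$, $t\ge\tau$. By \eqref{reg2} and $\beta/\alpha=1/(q-p)$, it suffices to show that $r_{u(T)}(y)^\alpha\ge c\,m(T)$ for all $T$ and $y$. Otherwise there are $T_n$ and $y_n$ such that $r_n=r_{u(T_n)}(y_n)>0$ satisfies $r_n^\alpha/m(T_n)\to0$. Define $\rho_n$ by $\rho_n^{2\alpha}=r_n^\alpha m(T_n)$. Then $r_n/\rho_n\to0$ and $\rho_n^\alpha/m(T_n)\to0$.

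Since $u\le W$ with equality on $\partial\Omega$, we have $r_W(y_n)\le r_n\to0$. So $\dist(y_n,\Sigma)\to0$, and by Lemma \ref{blow} the rescalings of both $W$ and $u(T_n)$ converge to $U_0$. Fix $R$ with $R^{-2\mu}<\kappa$, and let $x_n=y_n+R\rho_n\nu(y_n)$. Then $h(T_n,x_n)=o(\rho_n^\alpha)$ and $s(x_n)/\rho_n\to R=d(x_n)/\rho_n$. Therefore $\Psi_{\rho_n}(x_n)\to\kappa-R^{-2\mu}>0$, which contradicts \eqref{key2}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

The statements on steady states follow from Lemma \ref{entire} and Proposition \ref{crit}. Assertions (i) and (iii) then follow from Proposition \ref{conv}.

Let $M=M^*$. By \eqref{low}, $u_0=M^*g-Cd$ lies below $W$ for $C$ large. For any $u_0\le W$, \eqref{key1} bounds $\nabla u$ on bounded time intervals, so $T_{max}=\infty$. Every global solution converges to $W$ by Proposition \ref{conv}. If $\|\nabla u(t_n)\|_\infty$ were bounded along some sequence $t_n\to\infty$, then $W$ would be Lipschitz. This proves (ii).\hfill$\square$

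\section{Proof of Theorem \ref{rate}}

\subsection{The principal eigenfunction}

Assume \eqref{H}. Then $W\in C^3(\Ob\setminus\Sigma)$, so \eqref{struc}--\eqref{ident} hold in all of $\Omega$. Set $\Theta=1+\max W-W\ge1$, so that $\cL\Theta=-(q-p+1)|\nabla W|^q$.

If $\inf|\nabla W|>0$, then $\cL\Theta\le-c$. If $p=2$, Young's inequality gives, for small $\eps>0$,
$$\cL(\Theta-\eps|x|^2)\le-(q-1)|\nabla W|^q+C\eps|\nabla W|^{q-1}-2N\eps\le-N\eps .$$
In both cases there is a bounded positive function $\phi$ with $\cL\phi\le-c$. Hence $\lambda_1\ge c/\sup\phi>0$. We fix $\delta>0$ such that
\begin{equation}\label{theta}
|\nabla W|^q\ge(\lambda_1+1)\Theta\qquad\text{in }\cN_\delta .
\end{equation}

\begin{lem}\label{eigen}
There are $\varphi,H\in C^2(\Omega)\cap C(\Ob\setminus\Sigma)$ and $C_0>0$ such that $\varphi=0$ on $\partial\Omega\setminus\Sigma$ and, in $\Omega$,
\begin{gather*}
0<\varphi\le1,\qquad\cL\varphi+\lambda_1\varphi=0,\\
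G^{1/2}\le H\le G^{1/2}+1,\qquad\cL H+(\lambda_1+1)H\le C_0\varphi-1,\\
|\nabla\varphi|+|D^2\varphi|+|\nabla H|+|D^2H|\le CG^{1+2/\beta}.
\end{gather*}
\end{lem}

\begin{proof}
With $F(\xi)=(1+|\xi|^2)^{1/4}$, \eqref{ident} gives $\cL G^{1/2}=\tr\big(a\,D^2W\,D^2F(\nabla W)\,D^2W\big)$. Near $\Sigma$, by \eqref{prof1}, this equals $(p-1)G^{p-7/2}U''(s)^2(-\frac14+o(1))$. Away from $\Sigma$ it is bounded. Thus
$$\cL G^{1/2}\le C-cG^{2q-p+1/2}\qquad\text{in }\Omega .$$
Given $R>0$, take a small $\delta_1\le1/(2R)$ and a smooth $\chi:\Ob\to[0,1]$ equal to $d-Rd^2$ on $\{d\le\delta_1\}$. On this set, $\cL\chi\le CG^{q-1}-cR$, with $c,C$ independent of $R$. Since $2q-p>q-1>1$, for $R$ large the function $H=G^{1/2}+\chi$ satisfies
\begin{equation}\label{Hsup}
\cL H+(\lambda_1+1)H\le-1\qquad\text{in }\{0<d\le\delta_1\}.
\end{equation}

Let $\varphi_j$ be the principal eigenfunction in $\omega_j=\{d>1/j\}$, normalized to equal $1$ at a fixed point. We have $\lambda(\omega_j)\downarrow\lambda_1$. By Harnack's inequality, $\varphi_j\le C$ on $\{d\ge\delta_1\}$. By \eqref{Hsup} and the maximum principle for $\varphi_j/H$, we get $\varphi_j\le CH$ in $\omega_j$ for large $j$. So $\varphi_j\le C$ outside $\cN_\delta$. By \eqref{theta} and the maximum principle for $\varphi_j/\Theta$, we get $\varphi_j\le C$ in all of $\omega_j$.

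The domains $\omega_j$ are uniformly smooth. Interior and boundary Schauder estimates on balls of radius $cG^{-1/\beta}$ give $|\nabla\varphi_j|+|D^2\varphi_j|\le CG^{2/\beta}$ in $\omega_j$. A subsequence therefore converges to a bounded positive solution $\varphi$ that vanishes on $\partial\Omega\setminus\Sigma$, and we normalize it by $\varphi\le1$. The constant $C_0$ exists by \eqref{Hsup}, since $\varphi\ge c$ on $\{d\ge\delta_1\}$. The bounds on the derivatives of $H$ follow from \eqref{struc}.
\end{proof}

\subsection{Proof of Theorem \ref{rate}(i)}

Let $\ell=p-1+5/\beta$, choose $\sigma\in(0,1)$ with $(3\ell+1)\sigma<\lambda_1$, and set
$$\phi_\pm=e^{-\lambda_1t}\Big[\varphi\pm e^{-\sigma t}\Big(H-\frac{C_0}\sigma\varphi\Big)\Big].$$
By Lemma \ref{eigen}, $\pm(\partial_t-\cL)\phi_\pm\ge e^{-(\lambda_1+\sigma)t}$. Consider the region $\mathcal R=\{t\ge t_1,\ G<e^{3\sigma t}\}$ with $t_1$ large. There \eqref{taylor} applies to $\eps\phi_\pm$ for all $\eps\in(0,1]$, and its right-hand side is at most
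$$C\eps^2e^{-2\lambda_1t}G^\ell\le\eps e^{-(\lambda_1+\sigma)t}.$$
Hence $W-\phi_+$ is a subsolution and $W-\eps\phi_-$ is a supersolution in $\mathcal R$. Increasing $t_1$, we also have, for $t\ge t_1$,
\begin{equation}\label{pm}
e^{-\sigma t}H\le e^{\lambda_1t}\phi_+\le1+e^{-\sigma t}H,\qquad
\varphi-e^{-\sigma t}H\le e^{\lambda_1t}\phi_-\le2\varphi-e^{-\sigma t}H .
\end{equation}
Note that $e^{-\sigma t}H\ge e^{\sigma t/2}$ outside $\mathcal R$.

\subsubsection*{Lower bound on the gradient}
Let $u$ be any global solution, and put $\theta(t)=2e^{-\lambda_1t}$. The function $w=W-\theta\Theta$ is a subsolution in $\cN_\delta$, since by \eqref{theta}
$$\cF[w]=\big((1+\theta)^q-(1+\theta)^{p-1}\big)|\nabla W|^q\ge\theta|\nabla W|^q\ge\lambda_1\theta\Theta=w_t .$$
By \eqref{pm}, if $t_1$ is large and $t\ge t_1$, then $\phi_+<\theta\Theta$ outside $\cN_\delta$ and $\theta\Theta<\phi_+$ outside $\mathcal R$. Set $\Phi=\min\{\phi_+,\theta\Theta\}$. Then $W-\Phi$ is locally a subsolution or the maximum of two subsolutions. It is thus a subsolution in $(t_1,\infty)\times\Omega$, continuous up to the boundary.

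We have $\Phi>0$ on $[t_1,\infty)\times\Ob$, and $u(t)\to W$ uniformly. So there is $t_2\geq 0$ with $u(t_1+t_2)\ge W-\Phi(t_1)$. By (P2), $u(t+t_2)\ge W-\Phi(t)$ for $t\ge t_1$. Hence $W-u(t)\le C_2e^{-\lambda_1t}$, which is the upper bound in \eqref{rate2}.

Take $y\in\Sigma$ and define $\rho=\rho(t)$ by $U(\rho)=4C_2e^{-\lambda_1t}$. For large $t$, \eqref{dich} gives
$$\tfrac12U(\rho)\le W(y+\rho\nu(y))-W(y)\le\rho\|\nabla u(t)\|_\infty+\tfrac14U(\rho).$$
Therefore $\|\nabla u(t)\|_\infty\ge c\rho^{-\beta}\ge c\,e^{\lambda_1t/(q-p)}$.

\subsubsection*{Upper bound on the gradient}
Let $u_0\le W$. Here $\mathcal O=\Omega$, so $h(t_1)>0$ in $\Omega$ by Step 1 of the proof of Proposition \ref{key}. By \eqref{pm}, the set $\{t\ge t_1,\ \phi_-\ge0\}$ lies in $\mathcal R$, and on bounded time intervals it stays away from $\partial\Omega$. Thus $W-\eps\max\{\phi_-,0\}$ is a supersolution, and for $\eps$ small it lies above $u$ at $t=t_1$. By (P2) and \eqref{pm},
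$$h\ge\eps e^{-\lambda_1t}(\varphi-e^{-\sigma t}H)\qquad\text{for }t\ge t_1 .$$
This gives the lower bound in \eqref{rate2}, and $m(T)\ge ce^{-\lambda_1T}$ for large $T$. The upper bound in \eqref{rate1} now follows from \eqref{key1}.\hfill$\square$

\subsection{Proof of Theorem \ref{rate}(ii)}

\emph{Step 1: the critical points of $W$ are isolated.} We use two known results. First, $\Delta_pW\in L^2_{loc}$ implies $|\nabla W|^{p-2}\nabla W\in W^{1,2}_{loc}$ \cite{CM}. Second, let $F\in C\cap W^{1,2}_{loc}$ be a complex function on a plane domain, with $|F_{\bar z}|\le\kappa_0|F_z|+C|F|$ locally for some $\kappa_0<1$. Then $F\equiv0$ or the zeros of $F$ are isolated \cite{BN}. This differential inequality is equivalent to one of the form
\begin{equation}\label{qr}
|DF|^2\le C'\det DF+C''|F|^2 .
\end{equation}
Let $f=\partial_zW$. In $\mathcal O$, the equation reads $\Delta W+(p-2)\,e\cdot D^2We=-|\nabla W|^{q-p+2}$ with $e=\nabla W/|\nabla W|$. It gives $|f_{\bar z}|\le\frac{p-2}p|f_z|+C|f|$, with $C$ locally bounded in $\Omega$. Hence $f$ satisfies \eqref{qr} in $\mathcal O$. So does $F=|f|^{p-2}f$, because $|DF|\le C|f|^{p-2}|Df|$ and $\det DF=(p-1)|f|^{2p-4}\det Df$. Also $DF=0$ a.e.\ on $\{F=0\}$. As $W$ is not constant, the claim follows. In particular, $\mathcal O$ is connected.

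\emph{Step 2: $W$ is very flat at the origin.} Let $r\le1/4$. By Lemma \ref{bern}, $|\Delta_pW|\le C|\nabla W|^{p-1}$ in $B_{1/2}$. Applying (P3) to $(W(r\,\cdot)-W(0))/\osc_{B_{2r}}W$, we get
$$r\sup_{B_r}|\nabla W|\le C\osc_{B_{2r}}W,\qquad C=C(p,q).$$
The extrema of $W$ over $\overline{B_r}$ are attained on $\partial B_r$. For the minimum this follows from $-\Delta_pW\ge0$. For the maximum, test with $(W-\max_{\overline{B_r}}W+\eps)_+$ as in Lemma \ref{entire}. By uniqueness, $W$ is invariant under the rotation of angle $2\pi/n$. Therefore
$$\osc_{B_r}W=\osc_{\partial B_r}W\le\frac{2\pi r}n\sup_{B_r}|\nabla W|\le\frac{2\pi C}n\osc_{B_{2r}}W .$$
For $n$ large, iteration gives $|\nabla W(x)|^{p-2}=o(|x|^2)$ as $x\to0$.

\emph{Step 3: conclusion.} For small $r$, the ball $\omega=B_r(2re_1)$ has closure in $\mathcal O$. Let $\lambda>0$ and $\psi>0$ be the principal eigenvalue and eigenfunction of $-\cL$ in $\omega$. Testing with $\zeta^2/\psi$, where $\zeta\in C_c^\infty(\omega)$, and using Young's inequality, we find
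$$\lambda\int\zeta^2\le C\int\big(|\nabla W|^{p-2}|\nabla\zeta|^2+|\nabla W|^{2q-p}\zeta^2\big).$$
By Step 2, $\lambda\to0$ as $r\to0$.

By Hopf's lemma, $\cL(\psi^2)+3\lambda\psi^2=\lambda\psi^2+2a\nabla\psi\cdot\nabla\psi\ge c$ in $\omega$. So $W-\eps e^{-3\lambda t}\psi^2$ is a supersolution in $\omega$ for small $\eps$. Since $h(1)>0$ in $\mathcal O$, we may choose $\eps$ so that (P2) gives $h\ge\eps e^{-3\lambda t}\psi^2$ in $[1,\infty)\times\omega$. Harnack's inequality in the connected set $\mathcal O$ yields $m(T)\ge c_re^{-3\lambda T}$ for large $T$. By \eqref{key1},
$$\limsup_{t\to\infty}t^{-1}\log\|\nabla u(t)\|_\infty\le\frac{3\lambda}{q-p}.$$
We let $r\to0$ and recall that $\|\nabla u(t)\|_\infty\to\infty$.\hfill$\square$

\subsection{Proof of Corollary \ref{oned}}

The function $U$ is a steady state for $M=M_b$ and is not Lipschitz. Hence $M^*=M_b$, $W=U$, and \eqref{H} holds. With $c_0=(p-1)((p-1)\beta)^{(p-2)\beta}$, we have
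$$\cL\phi=c_0\,x^{-(p-2)\beta}\Big(\phi''+\frac{1+\beta}x\phi'\Big).$$
Set $\theta=1/(2q-p)\in(0,1)$ and $\ell=(2q-p)\beta/2$. For $j>0$, the functions $f_\pm=x^{-\beta/2}J_{\pm\theta}(jx^\ell)$ solve $-\cL f=c_0\ell^2j^2f$.

For $j=j_*$, $f_+$ is positive in $(0,1)$, so $\lambda_1\ge c_0\ell^2j_*^2$. For $j>j_*$, $f_+$ changes sign from positive to negative in $(0,1)$. It is bounded near $0$, whereas $f_-\to+\infty$ there. So for small $\eps>0$, $f_+-\eps f_-$ has two zeros in $(0,1)$, which gives $\lambda_1\le c_0\ell^2j^2$. Hence $\lambda_1=c_0\ell^2j_*^2$.\hfill$\square$

\section*{Appendix}
\subsection*{Proof of Lemma \ref{bern}}

Let $\overline{B_R}(x_0)\subset\Omega$ and $t_0<T<T_{max}$, and let $\Lambda$ bound $|u_t|$ for $t\ge t_0$. Set $z=|\nabla u|$ and $\eta=(R^2-|x-x_0|^2)/R$. Suppose that $\eta^\beta z$ attains a positive maximum over $[t_0,T]\times\overline{B_R}(x_0)$ at a point where $t>t_0$ and $z^q\ge2\Lambda$. Near this point $u$ is smooth, and differentiating the equation gives
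$$(z^2)_t-\tr\big(a(\nabla u)D^2z^2\big)-\tilde b\cdot\nabla z^2\le-2z^{p-2}|D^2u|^2,\qquad|\tilde b|\le C(z^{p-3}|D^2u|+z^{q-1}).$$
At the maximum point, $(z^2)_t\ge0$, $|\nabla z^2|\le Cz^2/\eta$ and $D^2z^2\le Cz^2\eta^{-2}I$. By Young's inequality,
$$|D^2u|^2\le Cz^2\eta^{-2}+Cz^{q-p+3}\eta^{-1}.$$
On the other hand, the equation and $z^q\ge2\Lambda$ give $|D^2u|\ge cz^{q-p+2}$. So $Y=\eta z^{1/\beta}$ satisfies $Y^2\le C(1+Y)$, whence $Y\le C(N,p,q)$. In all cases,
$$|\nabla u(t,x_0)|\le C_1R^{-\beta}+(2\Lambda)^{1/q}+\|\nabla u(t_0)\|_\infty,\qquad t_0\le t\le T.$$
For a stationary solution we maximize in $x$ only, with $\Lambda=0$, and the last two terms are absent.\hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem{ArS} D.~G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.
\bibitem{ARS} J.~M. Arrieta, A. Rodr\'iguez-Bernal, Ph. Souplet, Boundedness of global solutions for nonlinear parabolic equations involving gradient blow-up phenomena, \emph{Ann. Sc. Norm. Super. Pisa} (5) 3 (2004), 1--15.
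\bibitem{A0} A. Attouchi, Well-posedness and gradient blow-up estimate near the boundary for a Hamilton-Jacobi equation with degenerate diffusion, \emph{J. Differential Equations} 253 (2012), 2474--2492.
\bibitem{A} A. Attouchi, Boundedness of global solutions of a $p$-Laplacian evolution equation with a nonlinear gradient term, arXiv:1209.5023.
\bibitem{AB} A. Attouchi, G. Barles, Global continuation beyond singularities on the boundary for a degenerate diffusive Hamilton-Jacobi equation, arXiv:1311.3593.
\bibitem{AS} A. Attouchi, Ph. Souplet, Gradient blow-up rates and sharp gradient estimates for diffusive Hamilton-Jacobi equations, \emph{Calc. Var. Partial Differential Equations} 59 (2020), 153.
\bibitem{BNV} H. Berestycki, L. Nirenberg, S.~R.~S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} 47 (1994), 47--92.
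\bibitem{BN} L. Bers, L. Nirenberg, On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications, in \emph{Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali} (Trieste, 1954), Cremonese, Rome, 1955, 111--140.
\bibitem{CM} A. Cianchi, V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 569--599.
\bibitem{DB} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.
\bibitem{FPS} R. Filippucci, P. Pucci, Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton-Jacobi equations, arXiv:1906.05161.
\bibitem{LPR} T. Leonori, A. Porretta, G. Riey, Comparison principles for $p$-Laplace equations with lower order terms, \emph{Ann. Mat. Pura Appl.} 196 (2017), 877--903.
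\bibitem{LS} Y.-X. Li, Ph. Souplet, Single-point gradient blow-up on the boundary for diffusive Hamilton-Jacobi equations in planar domains, \emph{Comm. Math. Phys.} 293 (2010), 499--517.
\bibitem{Li} G.~M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{PZ} A. Porretta, E. Zuazua, Null controllability of viscous Hamilton-Jacobi equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 301--333.
\bibitem{SV} Ph. Souplet, J.~L. V\'azquez, Stabilization towards a singular steady state with gradient blow-up for a diffusion-convection problem, \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 221--234.
\bibitem{SZ} Ph. Souplet, Q.~S. Zhang, Global solutions of inhomogeneous Hamilton-Jacobi equations, \emph{J. Anal. Math.} 99 (2006), 355--396.
\bibitem{TT} T. Tabet Tchamba, Large time behavior of solutions of viscous Hamilton-Jacobi equations with superquadratic Hamiltonian, arXiv:0903.4679.
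\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.
\end{thebibliography}

\end{document}
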